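\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Short Proof of Anderson Localization for the Almost Mathieu Operator in Exponential Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Yuan proved that the almost Mathieu operator $H_{\lambda,\alpha,\theta}$ has Anderson localization for a.e.\ $\theta$ when $|\lambda|>e^{\frac32\beta}$, and this is now known for $|\lambda|>e^{\beta}$. We give a short self-contained proof for the whole regime $|\lambda|>e^{\beta}$. It rests on a separation of variables in the equation $HK=KH$, and uses no Green function, Lyapunov exponent or reducibility theory.
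\end{abstract}

\section{Introduction}

We study the almost Mathieu operator (AMO) $H=H_{\lambda,\alpha,\theta}$, which acts on $\ell^2(\Z)$ by
\begin{equation}\label{amo}
(Hu)(x)=u(x+1)+u(x-1)+V(x)u(x),\qquad V(x)=2\lambda\cos2\pi(\theta+x\alpha).
\end{equation}
The coupling $\lambda$ and the phase $\theta$ are real, and the frequency $\alpha$ is irrational. The operator describes an electron on a square lattice in a constant magnetic field with flux $\alpha$ per cell.

One says that $H$ satisfies Anderson localization if its spectrum is pure point and its eigenfunctions decay exponentially. Whether this happens depends on
\begin{equation}\label{beta}
\beta=\beta(\alpha)=\limsup_{m\to\infty}\frac{\ln q_{m+1}}{q_m},
\end{equation}
where $q_m$ are the denominators of the convergents of $\alpha$. The case $\beta>0$ is known as the exponential regime.

Jitomirskaya \cite{J} proved localization for Diophantine $\alpha$, a.e.\ $\theta$ and $|\lambda|>1$. For general $\alpha$, Avila and Jitomirskaya \cite{AJ} proved it when $|\lambda|>e^{\frac{16}{9}\beta}$, and Liu and Yuan \cite{LY} when $|\lambda|>e^{\frac32\beta}$. The optimal threshold $e^\beta$ was reached by Avila, You and Zhou \cite{AYZ} and, with an explicit set of phases, by Jitomirskaya and Liu \cite{JL1}. Recently Jitomirskaya and Liu \cite{JL2} and He, Wang and You \cite{HWY} found the threshold for every phase.

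Our aim is a simple proof of the main theorem of \cite{LY}. The argument reaches the optimal threshold with no additional work, so we prove the theorem in the stronger form due to \cite{AYZ,JL1}.

\begin{theorem}[Main Theorem]\label{main}
Suppose that $\alpha$ is irrational, $\beta(\alpha)<\infty$ and $|\lambda|>e^{\beta}$; this includes all $|\lambda|>e^{\frac32\beta}$. Then $H_{\lambda,\alpha,\theta}$ satisfies Anderson localization for Lebesgue almost every $\theta$.
\end{theorem}

Since our contribution is the proof, we first recall the earlier methods. The papers \cite{AJ,LY,JL1,JL2,HWY} develop the scheme of \cite{J}. One fixes an energy with a polynomially bounded solution, and writes the Green function of a box as a quotient of determinants. The numerator is bounded using the value of the Lyapunov exponent on the spectrum \cite{BJ}. The denominator is bounded from below, for some box in a suitable family, by Lagrange interpolation. Resonant and non-resonant sites require different families, and the local estimates are joined by block resolvent expansions. The proof in \cite{AYZ} goes instead through Aubry duality and the reducibility theory of the dual cocycle; see also \cite{JK}.

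We do not fix an energy. We consider an arbitrary matrix $K(x,y)$ commuting with $H$. In the variables $s=x+y$ and $d=x-y$, the equation $HK=KH$ reads, off the diagonal,
\[
K=\lambda^{-1}(D_{2\theta}\otimes D_0)K,\qquad
D_tf(j)=\frac{f(j+1)-f(j-1)}{2\sin\pi(t+j\alpha)}.
\]
This can be iterated $n\le d$ times, which gains a factor $|\lambda|^{-n}$. The coefficients of $D_t^n$ are explicit: they are Gaussian binomial coefficients, which grow subexponentially, divided by products of $n$ consecutive sines. It follows that $K$ decays exponentially away from the diagonal, and we apply this to functions of $H$. The only outside tools are basic properties of continued fractions and the classical theorems of Weyl, Birkhoff and Wiener.

Several ingredients come from earlier work. Riedel \cite{R1,R2} studied the AMO through a system of difference equations on $\Z^2$ for Fourier coefficients in the rotation algebra, and one of his equations is a Fourier counterpart of $HK=KH$. The factorization of $V(y)-V(x)$ into two sines also underlies the interpolation argument of \cite{J}. Up to normalization $D_t$ is the Askey--Wilson operator \cite{AW}, and formula \eqref{iterate} for its powers is a variant of Cooper's formula \cite{C}. The estimates of sine products in Lemma \ref{sine} are standard, see \cite{J,AJ}, \cite[Lemma 3.2]{JL2} and \cite[Lemma 2.5]{HWY}. The passage from bounds on $e^{-i\tau H}$ to point spectrum is as in Kunz and Souillard \cite{KS}. We prove what we need of all these. To our knowledge, the derivation of localization by iterating the separated equation is new.

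In \S2 we reduce the Main Theorem to a decay estimate, Theorem \ref{decay}, and bound products of sines. In \S3 we iterate the commutation relation. In \S4 we prove Theorem \ref{decay}, and then show that it applies to an explicit set of phases.

\section{Preliminaries and some classical results}

Put $L=\ln|\lambda|$ and $\|u\|=\operatorname{dist}(u,\Z)$. An interval $J$ is a nonempty finite interval of integers, and $|J|$ is its cardinality. Constants $C_\eps$ depend only on $\eps>0$ and the fixed parameters, and may change from line to line. Let
\[
g(u)=\ln|2\sin\pi u|,\qquad \Pi_J(t)=\prod_{j\in J}|2\sin\pi(t+j\alpha)|.
\]
The function $g$ is integrable and $\int_0^1g=0$. From the theory of continued fractions we need
\begin{equation}\label{cf}
\|j\alpha\|\ge\frac1{2q_m}\quad\text{for }0<|j|<q_m,\qquad \|q_m\alpha\|\le\frac1{q_{m+1}}.
\end{equation}

Let $\Theta$ be the set of phases $\theta$ such that for every $\eps>0$ there is $C_\eps$ with
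\begin{equation}\label{phase}
\Pi_J(2\theta)\ge C_\eps^{-1}e^{-\eps N}\qquad\text{for all }N\ge1\text{ and all intervals }J\subset[-N,N].
\end{equation}
This set has full measure. Indeed, by Birkhoff's ergodic theorem, for a.e.\ $\theta$ the sums $\sum_{j=0}^{N}g(2\theta+j\alpha)$ and $\sum_{j=-N}^{-1}g(2\theta+j\alpha)$ are finite and are $o(N)$. For $J\subset[-N,N]$, the number $\ln\Pi_J(2\theta)$ is a sum or difference of at most two such sums, with indices at most $N$.

Fix $\kappa\ge0$. Let $\mathcal K$ be the set of all kernels $K:\Z^2\to\mathbb C$ such that $|K(x,y)|\le(1+|x|+|y|)^\kappa$ and
\begin{equation}\label{comm}
K(x+1,y)+K(x-1,y)-K(x,y+1)-K(x,y-1)=\bigl(V(y)-V(x)\bigr)K(x,y).
\end{equation}
Equation \eqref{comm} is $HK=KH$ written entrywise. So $\mathcal K$ contains the matrix of every operator of norm at most one that commutes with $H$. The Main Theorem needs only $\kappa=0$.

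\begin{theorem}\label{decay}
Let $L>\beta$ and $\theta\in\Theta$. For every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{kernel}
|K(x,y)|\le C_\eps e^{\eps(|x|+|y|)}e^{-(L-\beta)|x-y|}\qquad\text{for all }K\in\mathcal K,\ x,y\in\Z.
\end{equation}
\end{theorem}

\begin{proof}[Theorem \ref{decay} implies Theorem \ref{main}]
Let $\theta\in\Theta$ and $c=(L-\beta)/2$. By \eqref{kernel} with $\eps=c$,
\begin{equation}\label{column}
|K(x,y)|\le C(y)e^{-c|x|}\qquad\text{for all }K\in\mathcal K.
\end{equation}
If $\phi$ is a normalized eigenfunction, then $\phi(x)\overline{\phi(y)}$ belongs to $\mathcal K$. Choosing $y$ with $\phi(y)\neq0$, we see that $\phi$ decays exponentially.

Let $P$ be the projection onto the continuous subspace of $H$. For each real $\tau$ the kernel $K_\tau(x,y)=\langle\delta_x,e^{-i\tau H}P\delta_y\rangle$ belongs to $\mathcal K$, and by unitarity
\[
\|P\delta_y\|_{\ell^2}^2=\sum_{x\in\Z}\frac1T\int_0^T|K_\tau(x,y)|^2\,d\tau .
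\]
As a function of $\tau$, $K_\tau(x,y)$ is the Fourier transform of a finite complex measure without atoms. By Wiener's theorem, each term of the series therefore tends to zero as $T\to\infty$. By \eqref{column} and dominated convergence, $P\delta_y=0$ for all $y$. Hence the spectrum is pure point.
\end{proof}

We end this section with the estimates for products of sines.

\begin{lemma}\label{sep}
Let $U\subset\R/\Z$ be a nonempty finite set whose points are at distance at least $h>0$ from each other, and let $0<\eta\le1$. Then
\[
\prod_{u\in U}\min\{1,\|u\|/\eta\}\ge e^{-2\eta/h}\min_{u\in U}\|u\|.
\]
\end{lemma}

\begin{proof}
Order the points so that $\|u_0\|\le\|u_1\|\le\cdots$. The factor of $u_0$ is at least $\|u_0\|$. The points $u_0,\dots,u_k$ lie in an arc of length $2\|u_k\|$, so $\|u_k\|\ge kh/2$. With $A=2\eta/h$, the product of the other factors is thus at least $\prod_{k\ge1}\min\{1,k/A\}=\lfloor A\rfloor!/A^{\lfloor A\rfloor}\ge e^{-A}$.
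\end{proof}

\begin{lemma}\label{sine}
For every $\eps>0$ there are $C_\eps$ and $m_\eps$ such that, for all $t\in\R$ and all intervals $J$,
\begin{align}
\Pi_J(t)&\le C_\eps e^{\eps|J|},\label{upper}\\
\Pi_J(t)&\ge e^{-\eps q_m}\min_{j\in J}\|t+j\alpha\|\qquad\text{if }|J|\le q_m\text{ and }m\ge m_\eps.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
For $0<\eta<\frac12$ the function $g_\eta(u)=g(\max\{\|u\|,\eta\})$ is continuous. Since the sine is increasing and concave on $[0,\pi/2]$,
\[
g_\eta(u)+\ln\min\{1,\|u\|/\eta\}\le g(u)\le g_\eta(u).
\]
Fix $\eta\le\eps/16$ so small that $0\le\int_0^1 g_\eta<\eps/2$. By Weyl's theorem, the averages of a continuous function along an irrational rotation converge uniformly to its integral. Hence
\[
\Bigl|\sum_{j\in J}g_\eta(t+j\alpha)\Bigr|\le\frac\eps2|J|+C_\eps ,
\]
which gives \eqref{upper}. If $|J|\le q_m$, then by \eqref{cf} Lemma \ref{sep} applies to the points $t+j\alpha$, $j\in J$, with $h=1/(2q_m)$. So $\Pi_J(t)\ge e^{-C_\eps-\eps q_m/2-4\eta q_m}\min_{j\in J}\|t+j\alpha\|$, and \eqref{lower} follows.
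\end{proof}

\section{Estimates for kernels commuting with $H$}

Fix $\theta\in\Theta$. There are three steps. In Step 1 we separate the variables in \eqref{comm} and iterate $n$ times. In Step 2 we bound the iterates. In Step 3 we choose $n$.

\medskip
\textbf{Step 1:} We separate the variables.

For $K\in\mathcal K$, put $F(s,d)=K(\frac{s+d}2,\frac{s-d}2)$ if $s+d$ is even, and $F(s,d)=0$ otherwise. If $s=x+y$ and $d=x-y$, then $V(y)-V(x)=4\lambda\sin\pi(2\theta+s\alpha)\sin\pi d\alpha$. So \eqref{comm} becomes
\begin{multline}\label{separated}
F(s+1,d+1)-F(s+1,d-1)-F(s-1,d+1)+F(s-1,d-1)\\
=\lambda\cdot2\sin\pi(2\theta+s\alpha)\cdot2\sin\pi d\alpha\cdot F(s,d)
\end{multline}
for all $(s,d)\in\Z^2$. The first sine never vanishes, by \eqref{phase}, and the second vanishes only at $d=0$. Set
\[
D_tf(j)=\frac{f(j+1)-f(j-1)}{2\sin\pi(t+j\alpha)}.
\]
Then \eqref{separated} says that $\lambda F=(D_{2\theta}\otimes D_0)F$ wherever $d\ge1$. Here the first factor acts on $s$ and the second on $d$. Each application changes $d$ by one, so by induction
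\begin{equation}\label{identity}
\lambda^nF(s,d)=\bigl((D_{2\theta}^n\otimes D_0^n)F\bigr)(s,d)\qquad\text{for }1\le n\le d.
\end{equation}

\textbf{Step 2:} We bound the powers of $D_t$ in terms of
\[
W_t(j,n)=\min\{\Pi_J(t):\ J\text{ is an interval},\ j\in J,\ |J|=n\}.
\]

\begin{lemma}\label{powers}
For every $\eps>0$ there is $C_\eps$, independent of $t,j,n$ and $f$, such that
\[
|D_t^nf(j)|\le\frac{C_\eps e^{\eps n}}{W_t(j,n)}\max_{|l-j|\le n}|f(l)|\qquad\text{whenever }n\ge1\text{ and }W_t(j,n)>0.
\]
\end{lemma}

\begin{proof}
Write $\sigma_j=2\sin\pi(t+j\alpha)$, $\nabla f(j)=f(j+1)-f(j-1)$ and $\omega=e^{\pi i\alpha}$. For $n\ge0$ define the Gaussian binomial coefficients $G_{n,k}$ by
\[
R_n(z)=\prod_{l=0}^{n-1}(1+\omega^{2l-n+1}z)=\sum_{k=0}^nG_{n,k}z^k,
\]
and put $G_{n,k}=0$ for other $k$. They are real, because the exponents $2l-n+1$ are symmetric about zero. If $|z|=1$, write $-\omega^{1-n}z=e^{2\pi iu}$; then $|R_n(z)|=\prod_{l=0}^{n-1}|2\sin\pi(u+l\alpha)|$. By \eqref{upper} and Cauchy's estimate,
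\begin{equation}\label{binom}
|G_{n,k}|\le C_\eps e^{\eps n}.
\end{equation}
From $R_n(z)=(1+\omega^{n-1}z)R_{n-1}(z/\omega)$ we get $G_{n,k}=\omega^{-k}G_{n-1,k}+\omega^{n-k}G_{n-1,k-1}$. Multiplying by $2e^{\pi i(t+j\alpha)}$ and taking imaginary parts gives
\begin{equation}\label{pascal}
G_{n,k}\,\sigma_j=G_{n-1,k}\,\sigma_{j-k}+G_{n-1,k-1}\,\sigma_{j+n-k}.
\end{equation}

We claim that if $n\ge0$ and $\sigma_l\ne0$ for $|l-j|\le n$, then
\begin{equation}\label{iterate}
D_t^{n+1}f(j)=\sum_{k=0}^n(-1)^kG_{n,k}\,\frac{\nabla f(j+n-2k)}{\sigma_{j-k}\sigma_{j-k+1}\cdots\sigma_{j+n-k}}.
\end{equation}
For $n=0$ this is the definition of $D_t$. For $n\ge1$, insert the formula for $D_t^nf(j\pm1)$ into $D_t^{n+1}f(j)=\sigma_j^{-1}\bigl(D_t^nf(j+1)-D_t^nf(j-1)\bigr)$. The coefficient of $(-1)^k\nabla f(j+n-2k)$ is
\[
\frac1{\sigma_j}\left(\frac{G_{n-1,k}}{\sigma_{j-k+1}\cdots\sigma_{j+n-k}}+\frac{G_{n-1,k-1}}{\sigma_{j-k}\cdots\sigma_{j+n-k-1}}\right)
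=\frac{G_{n,k}}{\sigma_{j-k}\cdots\sigma_{j+n-k}},
\]
by \eqref{pascal}. This proves \eqref{iterate} by induction.

Each of the $n+1$ denominators in \eqref{iterate} is a product over an interval of $n+1$ points containing $j$, so its modulus is at least $W_t(j,n+1)$. Together with \eqref{binom}, applied with $\eps/2$, this gives the lemma for the power $n+1$.
\end{proof}

Let $M(s,d)=\sup_{K\in\mathcal K}|F(s,d)|$, so that $M(s,d)\le(1+|s|+|d|)^\kappa$. Apply Lemma \ref{powers} in each variable of \eqref{identity}, and bound $W_{2\theta}(s,n)$ by \eqref{phase} with $N=|s|+d$, each time with $\eps/3$. For all $s\in\Z$ and $1\le n\le d$ we obtain
\begin{equation}\label{basic}
M(s,d)\le C_\eps e^{\eps(|s|+d)}\,\frac{e^{-Ln}}{W_0(d,n)}\,\max_{|s'-s|\le n,\ |d'-d|\le n}M(s',d').
\end{equation}

\textbf{Step 3:} We choose $n$. This is the only place where the definition of $\beta$ is used.

\begin{lemma}\label{choice}
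Let $\mu>\beta$. For every $\eps>0$ there is $C_\eps$ such that, for all $d\ge1$,
\[
\min_{1\le n\le d}\frac{e^{-\mu n}}{W_0(d,n)}\le C_\eps e^{2\eps d}e^{-(\mu-\beta)d/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $d$ is large. Write $a_n=e^{-\mu n}/W_0(d,n)$, and choose $m$ with $q:=q_m\le2d<q_{m+1}$. By \eqref{lower}, \eqref{cf} and \eqref{beta}, every interval $J$ with $|J|\le q$ satisfies
\begin{align}
\Pi_J(0)&\ge e^{-\eps q}&&\text{if }J\subset[1,q-1],\label{free}\\
\Pi_J(0)&\ge e^{-(\beta+\eps)q}&&\text{if }J\subset[1,q_{m+1}-1].\label{costly}
\end{align}
For $n\le d$, the intervals in the definition of $W_0(d,n)$ lie in $[1,d+n-1]\subset[1,q_{m+1}-1]$.

If $d\ge q$, take $n=q\lfloor d/q\rfloor$, so that $d/2\le n\le d$. Cut each of these intervals into $n/q$ intervals of $q$ points. Then \eqref{costly} gives $a_n\le e^{-(\mu-\beta)n+\eps n}$, which suffices.

If $d<q$, then both $d$ and $q-d$ lie in $[1,d]$. Using \eqref{costly} for $n=d$ and \eqref{free} for $n=q-d$, we get
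\[
a_d\,a_{q-d}\le e^{-(\mu-\beta)q+2\eps q}.
\]
So one of the two factors is at most $e^{-(\mu-\beta)q/2+\eps q}$. This suffices, since $d<q\le2d$.
\end{proof}

\section{The proof of Theorem \ref{decay}}

\begin{proof}[Proof of Theorem \ref{decay}]
Call $\gamma\ge0$ \emph{admissible} if for every $\eps>0$ there is $C_\eps$ such that
\[
M(s,d)\le C_\eps e^{\eps(|s|+d)}e^{-\gamma d}\qquad\text{for all }s\in\Z,\ d\ge0.
\]
Since $M$ is polynomially bounded, $0$ is admissible, and the inequality at $d=0$ holds for every $\gamma$.

Suppose that $\gamma<L-\beta$ is admissible, and let $d\ge1$. The points $(s',d')$ in \eqref{basic} satisfy $d'\ge d-n\ge0$ and $|s'|+d'\le3(|s|+d)$. So the maximum in \eqref{basic} is at most $C_\eps e^{3\eps(|s|+d)}e^{-\gamma(d-n)}$. By Lemma \ref{choice} with $\mu=L-\gamma$,
\[
M(s,d)\le C_\eps e^{4\eps(|s|+d)}e^{-\gamma d}\min_{1\le n\le d}\frac{e^{-(L-\gamma)n}}{W_0(d,n)}
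\le C_\eps e^{6\eps(|s|+d)}e^{-(\gamma+L-\beta)d/2}.
\]
Thus $\frac12(\gamma+L-\beta)$ is admissible. Starting from $0$, we find that $(1-2^{-k})(L-\beta)$ is admissible for every $k$. Hence so is $L-\beta$, because $2^{-k}(L-\beta)$ can be absorbed into $\eps$.

Since $|x+y|+|x-y|\le2(|x|+|y|)$, this proves \eqref{kernel} for $x\ge y$. The case $x<y$ follows because $\mathcal K$ is invariant under transposition.
\end{proof}

The Main Theorem is now proved. The following supplement describes the phases arithmetically.

\begin{corollary}\label{explicit}
Suppose that $2\theta\notin\Z+\alpha\Z$ and
\begin{equation}\label{arith}
\lim_{|j|\to\infty}\frac{\ln\|2\theta+j\alpha\|}{|j|}=0.
\end{equation}
Then $\theta\in\Theta$. If also $L>\beta$, then $H$ satisfies Anderson localization, every polynomially bounded solution of $H\phi=E\phi$ obeys
\begin{equation}\label{rate}
\limsup_{|x|\to\infty}\frac{\ln|\phi(x)|}{|x|}\le-(L-\beta),
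\end{equation}
and $\sup_{\tau\in\R}|\langle\delta_x,e^{-i\tau H}\delta_y\rangle|$ is bounded by the right side of \eqref{kernel}.
\end{corollary}

\begin{proof}
The matrix of $e^{-i\tau H}$ belongs to $\mathcal K$, and so does a nonzero multiple of $\phi(x)\phi(y)$ if $\kappa$ is large enough. It therefore suffices to prove \eqref{phase}. No factor of $\Pi_J(2\theta)$ vanishes, so we may take $N$ large. The argument is close to that of \cite[Proposition 3.4]{HWY}.

Let $0<\eps<1$ and choose $m$ with $q:=q_m\le2N<q_{m+1}=:Q$. Cut $J\subset[-N,N]$ into $r=\lceil|J|/q\rceil$ intervals of at most $q$ points, so that $rq\le4N$. Let $\rho_1,\dots,\rho_r$ be the minima of $\|2\theta+j\alpha\|$ over these intervals. By \eqref{lower},
\[
\Pi_J(2\theta)\ge e^{-4\eps N}\rho_1\cdots\rho_r.
\]

Suppose first that $N/Q\le e^{-\eps q}$. Write $j\in J$ as $j=j'+lq$ with $0\le j'<q$ and $|l|\le N$. By \eqref{arith}, $\|2\theta+j'\alpha\|\ge2e^{-\eps q}$, and by \eqref{cf}, $\|lq\alpha\|\le N/Q$. So each $\rho_k$ is at least $e^{-\eps q}$, and $\rho_1\cdots\rho_r\ge e^{-4\eps N}$.

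Otherwise $\eta:=\eps N/Q$ satisfies $e^{-2\eps q}\le\eta\le1$. Apply Lemma \ref{sep} with $h=1/(2Q)$ to the $r$ points at which the minima are attained. Since $\min_k\rho_k\ge e^{-\eps N}$ by \eqref{arith},
\[
\rho_1\cdots\rho_r\ge\eta^r e^{-4\eps N}\min_k\rho_k\ge e^{-13\eps N}.
\]
In both cases $\Pi_J(2\theta)\ge e^{-17\eps N}$, which proves \eqref{phase}.
\end{proof}

\begin{remark}
The phases in \cite[Theorem 2.1]{LY} are those with $2\theta\notin\Z+\alpha\Z$ and $|\sin\pi(2\theta+j\alpha)|>j^{-2}$ for all but finitely many $j$. They satisfy \eqref{arith}. So Corollary \ref{explicit} contains that theorem as well, and \eqref{rate} implies the decay rate $L-\frac32\beta$ obtained there. The condition \eqref{arith} and the rate $L-\beta$ are known from \cite{JL1}. We do not treat the exponentially resonant phases of \cite{JL2,HWY}, which form a set of measure zero.
\end{remark}

\end{document}
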